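\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\sm}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[$q$-orbits of closed geodesics]{A short proof of the equidistribution\\ of $q$-orbits of closed geodesics}
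\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nordentoft proved that the closed geodesics attached to a coset of size at least $q^\delta$ in $(\Z/q\Z)^\times$, with $\delta>7/8$, equidistribute in the unit tangent bundle of the modular surface. We give a short proof in which no $L$-functions or eigenfunction expansions appear. Its only non-elementary inputs are Weil's bounds and the classical exponent $1/4$ for Hecke operators. The error term improves to $O(1/\log q)$, which is best possible in general.
\end{abstract}
\maketitle

\section{Introduction}
Let $G=\PSL_2(\R)$ and let $Y_0(N)=\Gamma_0(N)\backslash\Hb$ be the modular surface of level $N$. Its unit tangent bundle is $X_N=\Gamma_0(N)\backslash G$, with invariant probability measure $dg$. Duke \cite{Du} proved that the closed geodesics of fundamental discriminant $D$ equidistribute on $Y_0(1)$ as $D\to\infty$, and Popa \cite{Po} showed that a coset of a large subgroup of the class group is enough. Nordentoft \cite{No} found a counterpart in which $(\Z/q\Z)^\times$ replaces the class group. His proof expands the test function in Maa{\ss} forms and Eisenstein series of all weights. It then converts their geodesic periods into central values of twisted $L$-functions, uniformly in the spectral data, and applies the subconvexity bounds of Blomer--Harcos \cite{BH} and Petrow--Young \cite{PY}.

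In this paper we prove the same theorem by working with the test function itself. The subconvexity bounds are replaced by one inequality in $L^2(X_N)$, which we prove in full by counting integer matrices.

\subsection{Equidistribution of $q$-orbits}
Let $q\geq2$ be a multiple of $N$. Following \cite{No}, a \emph{double coset embedding of level $q$} is a map $\psi:(\Z/q\Z)^\times\to\Gamma_0(q)$ such that
\[
\psi(a)\infty\equiv a/q \bmod 1\qquad\text{and}\qquad |\tr\psi(a)|>2
\]
for all $a$. Let $\CC_a^\psi\subset X_N$ be the oriented closed geodesic determined by $\psi(a)$, and let $|\CC_a^\psi|$ be its length. Integrals over geodesics are taken with respect to arc length.

\begin{thm}\label{thm:main}
Fix $N\geq1$, $\delta>7/8$ and $\phi\in C_c^\infty(X_N)$. Let $q\geq2$ be a multiple of $N$, let $\psi$ be a double coset embedding of level $q$, and let $cH$ be a coset of a subgroup $H\leq(\Z/q\Z)^\times$ with $|H|\geq q^\delta$. If $M\geq1$ and $|\tr\psi(a)|\leq Mq$ for all $a\in cH$, then
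\[
\frac{\sum_{a\in cH}\int_{\CC_a^\psi}\phi}{\sum_{a\in cH}|\CC_a^\psi|}
=\int_{X_N}\phi\,dg+O_{N,\delta,\phi}\Big(\frac{\log 2M}{\log q}\Big).
\]
\end{thm}

For fixed $M$ this contains \cite[Theorem 1.1]{No}, where the error is $O((\log q)^{-1+\eps})$. For $M=(\log q)^\kappa$ it contains the more general \cite[Theorem 7.2]{No}.

We deduce it from a statement about points on a closed horocycle. For $z=x+iy\in\Hb$ let $[z]=\sm yx01\in G$ be the upward unit vector at $z$, and write $f[z]$ for $f([z])$.

\begin{thm}\label{thm:horo}
Fix $N\geq1$, $0<\eta<1/8$ and $\phi\in C_c^\infty(X_N)$. Let $q\geq2$ be any integer and let $cH\subset(\Z/q\Z)^\times$ be a coset with $|H|\geq q^{7/8+\eta}$. Then, for $1/q\leq y\leq1$,
\[
\frac1{|H|}\sum_{a\in cH}\phi\big[\tfrac aq+iy\big]=\int_{X_N}\phi\,dg+O_{N,\eta,\phi}(y^{\eta/10}).
\]
\end{thm}

\begin{remark}
Statements of this kind are well known. Sarnak \cite{Sa} treated the whole horocycle. For the full group $(\Z/q\Z)^\times$, see Burrin--Shapira--Yu \cite{BSY} for the points and David--Shapira \cite{DS} for the vertical geodesics through them. For prime $q$ and $y=1/q$, cosets were treated by Fouvry--Kowalski--Michel \cite[Section 2.3]{FKM}. Michel--Venkatesh \cite[Section 1.2]{MV} explain why the height $1/q$ carries the difficulty of subconvexity.
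\end{remark}

\subsection{The idea of the proof}
The geodesic $\CC_a^\psi$ rises from height about $1/q$ close to the vertical line over $-\bar a/q$, where $a\bar a\equiv1\bmod q$. It comes down close to the line over $a/q$. Since $\phi$ is Lipschitz, we may replace it by these two segments at a cost which is bounded on average over $a$. Theorem \ref{thm:main} then follows by integrating Theorem \ref{thm:horo} against $dy/y$. This picture is the one in \cite[Section 4]{No}, see also \cite{CN}. There it is applied to automorphic forms, whose growth has to be controlled through their Fourier expansions.

For $y\geq q^{-3/4}$, Parseval's identity compares the points with the whole horocycle. For smaller $y$ we expand the indicator function of $cH$ in $K=\varphi(q)/|H|$ characters and collect those of conductor $d$. This gives a weighted sum of point masses, which we smooth to a function $F\in L^2(X_N)$. We show that $F$ has small norm by amplification. On the cover $X_{Nd}$, the Hecke translates of the smoothed point masses are almost orthogonal, by Weil's bound. On the other hand, the relation $T_\ell^2-T_{\ell^2}=1$ prevents $T_\ell F$ and $T_{\ell^2}F$ from both being much smaller than $F$. Using the primes $\ell\asymp L$, the square of the error comes out as roughly
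\[
K/L+K^2(L^2+qy)/\sqrt q ,
\]
and we take $L=q^{1/8}$.

Amplifying at a raised level is Bykovskii's idea \cite{By}. It is carried out with the Kuznetsov formula in \cite{BH} and \cite{FKM}, and our correlation sums are of the kind studied in \cite{FKM}. Amplifying an automorphic kernel with $\ell$ and $\ell^2$, and then counting matrices, is the method of Iwaniec--Sarnak \cite{IS}; see \cite{Ma} for a use of it in subconvexity. What shortens the argument here is that all characters of one conductor are amplified together. Applied to one character at a time, this simple amplifier would require $\delta>11/12$. Applied to all of them it reaches $7/8$, and since it rests on an operator identity, $F$ need not be decomposed into eigenfunctions.

\subsection{Final remarks}
The proof shows that the order $1/\log q$ is attained when $M$ is a large constant (Remark \ref{rem:sharp}). So the power saving proposed in \cite[Conjecture 1.5]{No} does not hold in the stated generality. We do not improve the exponent $7/8$, and we do not discuss the results of \cite{No} on homology classes.

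\section{Background}
We write $e(x)=e^{2\pi ix}$ and $\log^+x=\max(\log x,0)$, and $\tau$ is the divisor function. Implied constants may depend on $N$, $\delta$, $\eta$, $\phi$ and on an arbitrarily small $\eps>0$, whose value may change from line to line. A real matrix of positive determinant is regarded as an element of $G$ by scaling.

We fix the Haar measure on $G$ that gives $X_N$ volume one, and use it to define the inner product $\langle\cdot,\cdot\rangle_Q$ on $L^2(X_Q)$ for every $Q$. We also fix a left-invariant Riemannian metric on $G$. Every $\phi\in C_c^\infty(X_N)$ satisfies
\begin{equation}\label{eq:lip}
\phi(gh)-\phi(g)\ll \operatorname{dist}(h,1)\qquad(g,h\in G).
\end{equation}

\subsection{Hecke operators}
For a function $f$ on $X_Q$ put
\begin{equation}\label{eq:hecke}
T_mf(g)=m^{-1/2}\sum_{\substack{st=m\\ (s,Q)=1}}\ \sum_{b\bmod t}f\big(\sm sb0t g\big).
\end{equation}
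These operators satisfy $T_mT_n=\sum_{r|(m,n),\,(r,Q)=1}T_{mn/r^2}$. Let $\Delta_m(Q)$ be the set of integer matrices, up to sign, with determinant $m$ and lower left entry divisible by $Q$. If $(m,Q)=1$, then the matrices in \eqref{eq:hecke} represent $\Gamma_0(Q)\backslash\Delta_m(Q)$, and $T_m$ is self-adjoint. On the space $L^2_0(X_Q)$ of functions of mean zero one has the classical bound
\begin{equation}\label{eq:quarter}
\|T_m\|\leq\tau(m)m^{1/4}\qquad\text{for }(m,Q)=1.
\end{equation}
This is the operator form of the exponent $1/4$ towards the Ramanujan conjecture \cite[Theorem 9.3]{GJ}; see also \cite{COU}. It is our only input from spectral theory, and it is weaker than the Kim--Sarnak bound used in \cite{No}. The usual Atkin--Lehner computation extends it to all $m$.

\begin{lemma}\label{lem:hecke}
On $L^2_0(X_N)$ we have $\|T_m\|\ll m^{1/4+\eps}$ for all $m\geq1$.
\end{lemma}
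\begin{proof}
Let $p|N$ and $U=T_p$, so that $U^j=T_{p^j}$. By multiplicativity it suffices to show that $\|U^j\|\ll(j+1)p^{j/4}$. Let $f\in L^2_0(X_N)$. The function $f(\sm100p g)$ is invariant under the elements of $\Gamma_0(N/p)$ with upper right entry divisible by $p$. The matrices $\sm1b01$ with $b\bmod p$ represent all cosets of this subgroup if $p^2|N$, and all but one otherwise.

Now sum over the cosets. If $p^2|N$, we find that $Uf$ has level $N/p$, so by induction we may assume that $p^2\nmid N$. Then $Uf=f_0-p^{-1/2}f_1$, where $f_0$ has level $N/p$ and $f_1$ is a left translate of $f$ by a rational matrix. Such translations preserve the mean and the mean square. Hence $f_0,f_1\in L^2_0(X_N)$, with $\|f_1\|=\|f\|$ and $\|f_0\|\ll\|f\|$. In terms of the Hecke operators $T'_m$ of level $N/p$, we have for $j\geq1$
\[
U^jf_0(g)=(T'_{p^j}f_0)(g)-p^{-1/2}(T'_{p^{j-1}}f_0)\big(\sm p001 g\big).
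\]
So \eqref{eq:quarter} gives $\|U^{j+1}\|\leq\|U^j\|+O((j+1)p^{j/4})$, and the claim follows.
\end{proof}

\subsection{Smoothing}
Let $B=B^{-1}\subset G$ be the ball of radius $\rho\leq1$ about the identity, so that $\vol B\asymp\rho^3$. The operator
\[
Rf(g)=\frac1{\vol B}\int_Bf(gh)\,dh
\]
is self-adjoint on $L^2(X_Q)$ and commutes with every $T_m$. By unfolding,
\[
Rf(g)=\langle f,\kappa^Q_g\rangle_Q,\qquad\text{where}\quad\kappa_g^Q(h)=\frac1{\vol B}\sum_{\gamma\in\Gamma_0(Q)}1_B(g^{-1}\gamma h).
\]
Taking $f=T_m\kappa_g^Q$ with $(m,Q)=1$ gives
\begin{equation}\label{eq:kernel}
\langle T_m\kappa^Q_g,\kappa^Q_h\rangle_Q=m^{-1/2}\sum_{\gamma\in\Delta_m(Q)}k(g^{-1}\gamma h).
\end{equation}
Here $k=R1_B/\vol B$ is $O(\rho^{-3})$ and is supported in the ball of radius $2$.

The height of $g$ is $\Ht(g)=\max_{\gamma\in\PSL_2(\Z)}\Im(\gamma gi)$. Its logarithm is Lipschitz, and $\Ht[x+iy]\leq\max(y,1/y)$. Hermite normal form shows that $\Ht(g)\leq m\Ht(\gamma g)$ for $\gamma\in\Delta_m(1)$. If $gi$ lies in the standard fundamental domain and $g^{-1}\gamma g$ is bounded, with $\gamma\in\PSL_2(\Z)$, then the upper right entry of $\gamma$ is $O(\Ht(g))$ and the others are $O(1)$. This gives the first of the bounds
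\begin{equation}\label{eq:height}
\|\kappa_g^N\|_N^2\ll\rho^{-3}\Ht(g),\qquad\int_{\{g\in X_N:\ \Ht(g)\leq Y\}}\Ht(g)\,dg\ll\log Y\quad(Y\geq2),
\end{equation}
and the second follows by integrating over the same domain.

\subsection{Weil's bounds}
Let $x_1,\dots,x_s$ be distinct modulo a prime $p$, and let $\chi_1,\dots,\chi_s$ be Dirichlet characters modulo $p$, not all principal. Then \cite[Theorem 5.41]{LN}
\begin{equation}\label{eq:weil}
\Big|\sum_{x\bmod p}\chi_1(x-x_1)\cdots\chi_s(x-x_s)\Big|\leq(s-1)\sqrt p.
\end{equation}
Kloosterman sums to any modulus satisfy \cite[Corollary 11.12]{IK}
\begin{equation}\label{eq:kloos}
\Big|\sum_{b\in(\Z/q\Z)^\times}e\Big(\frac{mb+n\bar b}q\Big)\Big|\leq\tau(q)(m,n,q)^{1/2}q^{1/2}.
\end{equation}

\section{From geodesic periods to vertical periods}
The closed geodesic $\CC_\gamma$ of a hyperbolic element $\gamma\in\Gamma_0(N)$ is the image in $X_N$ of the oriented segment from $z$ to $\gamma z$, for any $z$ on the axis of $\gamma$. Its length is $2\log|\lambda|$, where $\lambda$ is the eigenvalue of $\gamma$ with $|\lambda|>1$. Let $w=\sm0{-1}10$, so that $g\mapsto gw$ reverses tangent vectors, and put $\phi^w(g)=\phi(gw)$.

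\begin{lemma}\label{lem:shadow}
Let $\phi\in C_c^\infty(X_N)$ and let $\gamma=\sm abqd\in\Gamma_0(N)$ be hyperbolic, with $q\geq2$. Then
\[
\int_{\CC_\gamma}\phi=\int_{1/q}^1\Big(\phi\big[-\tfrac dq+iy\big]+\phi^w\big[\tfrac aq+iy\big]\Big)\frac{dy}y+O\Big(1+\log^+\frac q{|\tr\gamma|}\Big).
\]
\end{lemma}
\begin{proof}
The repelling and attracting fixed points of $\gamma$ are $x_0=(\lambda^{-1}-d)/q$ and $x_0+D$, where $D=(\lambda-\lambda^{-1})/q$. Since $|\tr\gamma|\geq3$, we have $|D|\asymp|\tr\gamma|/q$ and $|D/\lambda|\asymp1/q$. The oriented axis, lifted to $G$, is the curve
\[
y\longmapsto\sm1{x_0}01\sm10{1/D}1\sm y001=\big[-\tfrac dq+iy\big]\sm1{1/(\lambda qy)}01\sm10{y/D}1\qquad(y>0).
\]
Its arc length is $dy/y$, and its highest point is at $y=|D|$. We represent $\CC_\gamma$ by the segment centred at this point, whose first half is $|D/\lambda|\leq y\leq|D|$. By \eqref{eq:lip}, the integral of $\phi$ over this half is
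\[
\int_{|D/\lambda|}^{|D|}\Big(\phi\big[-\tfrac dq+iy\big]+O\Big(\frac1{qy}+\frac y{|D|}\Big)\Big)\frac{dy}y
=\int_{1/q}^{|D|}\phi\big[-\tfrac dq+iy\big]\frac{dy}y+O(1).
\]
As $\phi[x+iy]$ vanishes for large $y$, changing the upper limit to $1$ costs $O(1+\log^+|D|^{-1})$. The second half is the reverse of the first half for $\gamma^{-1}=\sm{-d}bq{-a}$, and this gives the term with $\phi^w$.
\end{proof}

\section{Weyl sums}
In this section we bound sums over rational points of a horocycle, weighted by Dirichlet characters.

\subsection{Reduction to primitive characters}
The following identity is the Birch--Stevens formula of \cite[Proposition 5.1]{No}, written for points instead of $L$-series.

\begin{lemma}\label{lem:BS}
Let $\chi$ be a primitive character modulo a divisor $d$ of $q$, let $f$ be a function on $X_N$, and let $V>0$. Then
\[
\sum_{a\in(\Z/q\Z)^\times}\chi(a)f\Big[\frac{a+iV}q\Big]
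=\sum_{\substack{rst=q/d\\(s,N)=1}}\mu(r)\mu(s)\chi(r)\bar\chi(s)\,t^{1/2}\sum_{a\bmod d}\chi(a)\,(T_tf)\Big[\frac{a+isV/r}d\Big].
\]
\end{lemma}
\begin{proof}
Put $P_n(f,V)=\sum_{a\bmod dn}\chi(a)f[\frac{a+iV}{dn}]$. Detecting the condition $(a,q/d)=1$ with the M\"obius function shows that the left-hand side is $\sum_{rn=q/d}\mu(r)\chi(r)P_n(f,V/r)$. Next, \eqref{eq:hecke} gives
\[
n^{1/2}P_1(T_nf,V)=\sum_{\substack{st=n\\(s,N)=1}}\ \sum_{a\bmod d}\chi(a)\sum_{b\bmod t}f\Big[\frac{sa+bd+isV}{dt}\Big]
=\sum_{\substack{st=n\\(s,N)=1}}\bar\chi(s)P_t(f,sV).
\]
Indeed, if $(s,d)=1$, then $sa+bd$ runs over all residues modulo $dt$. If $(s,d)>1$, then the sum over $b$ depends only on $a$ modulo $d/(s,d)$, so the sum over $a$ vanishes by primitivity. M\"obius inversion now yields
\[
P_n(f,V)=\sum_{st=n,\ (s,N)=1}\mu(s)\bar\chi(s)\,t^{1/2}P_1(T_tf,sV).\qedhere
\]
\end{proof}

\subsection{Correlation sums}
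For the rest of this section, $\GG$ is a group of at most $K$ Dirichlet characters modulo $d\geq1$, the set of its primitive members is $\GG^*$, and
\begin{equation}\label{eq:v}
v=\sum_{\chi\in\GG^*}c_\chi\chi\qquad\text{with }|c_\chi|\leq1.
\end{equation}
For an integer matrix $\sigma=\sm{\alpha_1}{\alpha_2}{\beta_1}{\beta_2}$ with determinant prime to $d$, put $l_j(x)=\alpha_j+\beta_jx$ and
\[
C(\sigma)=\sum_{\substack{x\bmod d\\(l_1(x),d)=1}}v\Big(\frac{l_2(x)}{l_1(x)}\Big)\overline{v(x)},\qquad
\nu_1=\gcd(\alpha_1,\beta_2,d),\qquad\nu_2=\gcd(\alpha_2,\beta_1,d).
\]
We call a matrix \emph{monomial} if it is diagonal or antidiagonal.

\begin{lemma}\label{lem:corr}
We have $|C(\sigma)|\leq Kd$ and $C(\sigma)\ll K^2d^{1/2+\eps}(\nu_1\nu_2)^{1/2}$.
\end{lemma}
\begin{proof}
The map $l_2/l_1$ is injective where it is defined, so $|C(\sigma)|\leq\sum_x|v(x)|^2\leq Kd$. For the second bound fix $\chi\in\GG^*$. By Cauchy--Schwarz it suffices to prove that
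\begin{equation}\label{eq:meansq}
\sum_{\chi'\in\GG^*}\Big|\sum_{x\bmod d}\chi(l_2(x))\bar\chi(l_1(x))\overline{\chi'(x)}\Big|^2\ll Kd^{1+\eps}\nu_1\nu_2.
\end{equation}
The inner sum is a product of sums $C_p$ of the same shape, one for each prime power $p^n\|d$. Let $U_p$ be the group of residues modulo $p^n$ that are $1$ modulo $p$. Put $\omega_p=p$ if $\sigma$ is monomial modulo $p$, and $\omega_p=1$ otherwise, so that $\prod_p\omega_p\leq\nu_1\nu_2$. We claim that
\begin{equation}\label{eq:local}
|C_p|^2\leq E_p(\chi'|_{U_p})
\end{equation}
for a function $E_p\geq0$ on the dual group $\widehat{U}_p$ whose mean value is at most $4\omega_pp^n$.

If $n=1$, we take $E_p=4\omega_pp$. This is trivially valid when $\omega_p=p$. Otherwise some column of $\sigma$ has no zero entry modulo $p$. The corresponding $l_j$ then has a non-zero root, which is not a root of the other form, and \eqref{eq:weil} applies with $s\leq3$.

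Let $n\geq2$, and use $\chi,\chi'$ also for their components modulo $p^n$. By primitivity, $\chi(1+p^{n-1}u)=e(bu/p)$ and $\chi'(1+p^{n-1}u)=e(b'u/p)$ with $p\nmid bb'$. Split $C_p$ into the classes $xU_p$ with $p\nmid xl_1(x)l_2(x)$. On such a class, replacing the variable by its multiple by $1+p^{n-1}$ multiplies each term by the same factor
\[
e\Big(\frac1p\Big(\frac{bx\det\sigma}{l_1(x)l_2(x)}-b'\Big)\Big),
\]
the quotient being taken modulo $p$. So the class contributes only if $b'l_1(x)l_2(x)\equiv bx\det\sigma\bmod p$. The outer coefficients $b'\beta_1\beta_2$ and $b'\alpha_1\alpha_2$ of this congruence both vanish only if $\sigma$ is monomial modulo $p$. Hence at most $2\omega_p$ classes contribute, and \eqref{eq:local} holds with
\[
E_p(\xi)=2\omega_p\sum_{x=1}^{p-1}\Big|\sum_{u\in U_p}\chi(l_2(xu))\bar\chi(l_1(xu))\bar\xi(u)\Big|^2.
\]
By orthogonality its mean value is at most $2\omega_pp^n$. This proves the claim.

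Finally let $U=\prod_pU_p$. It has a cyclic subgroup of index at most $2$, obtained by imposing $u\equiv1\bmod4$ when $4|d$, and every primitive character is faithful on this subgroup. The image of the restriction homomorphism $\GG\to\widehat U$ therefore has at least $|U|/2$ elements, so its fibres have at most $2K/|U|$ elements. Thus the left-hand side of \eqref{eq:meansq} is at most $2K\prod_{p^n\|d}4\omega_pp^n$, as required.
\end{proof}

\subsection{Bounds for Weyl sums}
Let $V>0$ and $W=V+1/V$. Put
\[
g_a=\Big[\frac{a+iV}d\Big]=\sm1a0d[iV],\qquad\Psi_Q=\sum_{a\bmod d}\overline{v(a)}\,\kappa_{g_a}^Q ,
\]
so that
\begin{equation}\label{eq:Psi}
\langle f,\Psi_Q\rangle_Q=\sum_{a\bmod d}v(a)\,Rf(g_a)\qquad\text{for }f\in L^2(X_Q).
\end{equation}
At level $Nd$ this function is almost orthogonal to its Hecke translates.

\begin{lemma}\label{lem:orth}
For $(m,Nd)=1$ we have
\[
\langle T_m\Psi_{Nd},\Psi_{Nd}\rangle_{Nd}\ll\rho^{-3}(dm)^\eps\big(Kdm^{-1/2}+K^2d^{1/2}(m^{1/2}+W)\big).
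\]
\end{lemma}
\begin{proof}
By \eqref{eq:kernel}, the left-hand side is
\[
m^{-1/2}\sum_{x,a\bmod d}\overline{v(x)}v(a)\sum_{\gamma\in\Delta_m(Nd)}k(g_x^{-1}\gamma g_a).
\]
We substitute
\[
\gamma=\begin{pmatrix}1&x\\0&d\end{pmatrix}\sigma\begin{pmatrix}1&a\\0&d\end{pmatrix}^{-1}
=\begin{pmatrix}l_1(x)&(l_2(x)-al_1(x))/d\\ d\beta_1&\beta_2-a\beta_1\end{pmatrix}.
\]
Then $\gamma\in\Delta_m(Nd)$ if and only if $\sigma\in\Delta_m(N)$ and $l_2(x)\equiv al_1(x)\bmod d$. Since $(m,d)=1$, this congruence forces $(l_1(x),d)=1$. The inner product therefore equals
\begin{equation}\label{eq:geom}
m^{-1/2}\sum_{\sigma\in\Delta_m(N)}C(\sigma)\,k\big([iV]^{-1}\sigma[iV]\big).
\end{equation}
Recall that $k\ll\rho^{-3}$. Its support restricts the sum to
\[
\alpha_1,\beta_2\ll\sqrt m,\qquad\alpha_2\ll V\sqrt m,\qquad\beta_1\ll\sqrt m/V.
\]
There are $O(\tau(m))$ monomial matrices, and for these we use $|C(\sigma)|\leq Kd$. By Lemma \ref{lem:corr}, it remains to show that the sum of $(\nu_1\nu_2)^{1/2}$ over the other matrices is $\ll(dm)^\eps(m+W\sqrt m)$.

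If $\alpha_2\beta_1=0$, then $\alpha_1\beta_2=m$ and so $\nu_1=1$. Likewise $\nu_2=1$ if $\alpha_1\beta_2=0$. Hence in all cases
\[
(\nu_1\nu_2)^{1/2}\leq\nu_11_{\alpha_2\beta_1\neq0}+\nu_21_{\alpha_1\beta_2\neq0}.
\]
In the first term, the entries $\alpha_1,\beta_2$ determine the non-zero integer $\alpha_2\beta_1\ll m$, which leaves $O(m^\eps)$ choices for $\sigma$. In the second term the two diagonals exchange roles. Neither diagonal is zero, as $\sigma$ is not monomial. We conclude by applying to each diagonal the bound
\[
\sum_{\substack{|u|\leq Y,\ |u'|\leq Y'\\ u,u'\text{ not both }0}}\gcd(u,u',d)\leq\sum_{r|d}r\Big(\Big(\frac{2Y}r+1\Big)\Big(\frac{2Y'}r+1\Big)-1\Big)\leq4\tau(d)(YY'+Y+Y').\qedhere
\]
\end{proof}

The next proposition takes the place of subconvexity.

\begin{prop}\label{prop:amp}
Let $q$ be large in terms of $N$, and suppose that $d\leq q$ and $q^{-2}\leq V\leq q^2$. Then for every $v$ as in \eqref{eq:v} and every $f\in L^2(X_N)$,
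\[
\Big|\sum_{a\bmod d}v(a)\,(R^2f)\Big[\frac{a+iV}d\Big]\Big|^2\ll\rho^{-6}q^\eps\big(Kd^2q^{-1/8}+K^2d^{3/2}(q^{1/4}+W)\big)\|f\|_N^2.
\]
\end{prop}
\begin{proof}
Put $F=R\Psi_N$. By \eqref{eq:Psi} the sum equals $\langle Rf,\Psi_N\rangle_N=\langle f,F\rangle_N$, so we have to bound $\|F\|_N^2$. Let $L=q^{1/8}$, and let $\MM$ consist of the numbers $\ell$ and $\ell^2$ for the primes $\ell\in[L,2L]$ that do not divide $Nd$. At most eight primes in this range divide $d$, so $|\MM|\asymp L/\log L$ by Chebyshev's estimates.

For $m,n\in\MM$, the Hecke relations and Lemma \ref{lem:orth} give
\[
\langle T_m\Psi_{Nd},T_n\Psi_{Nd}\rangle_{Nd}\ll\rho^{-3}q^\eps\Big(Kd\frac{(m,n)}{\sqrt{mn}}+K^2d^{1/2}(L^2+W)\Big).
\]
Since $\sum_{n\in\MM}(m,n)/\sqrt{mn}\ll1$, the absolute row sums of this Gram matrix are $\ll\rho^{-3}q^\eps Z$, where
\[
Z=Kd+K^2d^{1/2}L(L^2+W).
\]
The same bound then holds for its operator norm. By duality,
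\begin{equation}\label{eq:bessel}
\sum_{m\in\MM}|\langle T_m\Psi_{Nd},u\rangle_{Nd}|^2\ll\rho^{-3}q^\eps Z\,\|u\|_{Nd}^2\qquad\text{for }u\in L^2(X_{Nd}).
\end{equation}

We take $u=\kappa_g^N$, regarded as a function on $X_{Nd}$. For $m\in\MM$, the operator $T_m$ is given by the same formula at levels $N$ and $Nd$, and so is the functional \eqref{eq:Psi}. Therefore
\[
\langle T_m\Psi_{Nd},u\rangle_{Nd}=\langle\Psi_{Nd},T_mu\rangle_{Nd}=\langle\Psi_N,T_mu\rangle_N=\langle T_m\Psi_N,\kappa_g^N\rangle_N=T_mF(g).
\]
Also $\|u\|_{Nd}^2=[\Gamma_0(N):\Gamma_0(Nd)]\,\|u\|_N^2\ll d^{1+\eps}\rho^{-3}\Ht(g)$ by \eqref{eq:height}. Thus \eqref{eq:bessel} becomes
\[
\sum_{m\in\MM}|T_mF(g)|^2\ll\rho^{-6}q^\eps dZ\,\Ht(g).
\]
By \eqref{eq:kernel}, $T_mF(g)$ vanishes unless $\gamma g$ is within distance $2$ of some $g_a$ for some $\gamma\in\Delta_m(N)$. In that case $\Ht(g)\ll m\Ht(g_a)\ll q^4$. Integrating over $g$ with the help of \eqref{eq:height}, we obtain
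\[
\sum_{m\in\MM}\|T_mF\|_N^2\ll\rho^{-6}q^\eps dZ.
\]

On the other hand, $T_\ell^2-T_{\ell^2}=1$ gives
\[
\|F\|_N^2=\|T_\ell F\|_N^2-\langle T_{\ell^2}F,F\rangle_N\leq\|T_\ell F\|_N^2+\|T_{\ell^2}F\|_N^2+\tfrac14\|F\|_N^2.
\]
Summing over $\ell$ yields $\|F\|_N^2\ll\rho^{-6}q^\eps dZ/L$, which is the stated bound.
\end{proof}

\section{Lengths of closed geodesics}
To control the error in Lemma \ref{lem:shadow}, we need to know that few traces are much smaller than $q$. The exponential sum below is estimated by the device credited to Shparlinski in \cite[Corollary 6.2]{No}.

\begin{lemma}\label{lem:trace}
Let $\psi$ be a double coset embedding of level $q$ and let $cH$ be a coset with $|H|\geq q^{7/8}$. Then
\[
\sum_{a\in cH}\log^+\frac q{|\tr\psi(a)|}\ll|H|.
\]
\end{lemma}
\begin{proof}
For $n\geq1$ put $S_n=\sum_{a\in cH}e(n(a+\bar a)/q)$. This sum is unchanged if $a$ is replaced by $ab$ with $b\in H$. We extend the range of $b$ to all units, expand the square and apply \eqref{eq:kloos}:
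\[
|H||S_n|^2\leq\sum_{b\in(\Z/q\Z)^\times}\Big|\sum_{a\in cH}e\Big(\frac{n(ab+\overline{ab})}q\Big)\Big|^2
\leq\tau(q)q^{1/2}\sum_{a,a'\in cH}(n(a-a'),q)^{1/2}.
\]
Since $\sum_{u\bmod q}(u,q)\leq q\tau(q)$, it follows that $|S_n|\leq\tau(q)n^{1/4}q^{3/4}$. By the Erd\H{o}s--Tur\'an inequality with $J=\lceil\log q\rceil$, the points $(a+\bar a)/q\in\R/\Z$ with $a\in cH$ have discrepancy
\[
\ll\frac1J+\sum_{n\leq J}\frac{|S_n|}{n|H|}\ll\frac1{\log q}.
\]
Now $\tr\psi(a)\equiv\pm(a+\bar a)\bmod q$. So the proportion $\theta(u)$ of $a\in cH$ with $|\tr\psi(a)|\leq uq$ is $O(u+1/\log q)$. The sum in the lemma equals $|H|\int_{1/q}^1\theta(u)\,du/u$, which is $O(|H|)$.
\end{proof}

\section{Proof of equidistribution}
Both theorems are trivial for bounded $q$, so we assume that $q$ is large. Write $I=\int_{X_N}\phi\,dg$.

\subsection{Points on horocycles}
\begin{proof}[Proof of Theorem \ref{thm:horo}]
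Suppose first that $y\leq q^{-3/4}$, so that $V=qy\in[1,q^{1/4}]$. Put $\phi_0=\phi-I$ and $\rho=q^{-\eta/10}$. By \eqref{eq:lip} we have $\phi_0=R^2\phi_0+O(\rho)$. For $d|q$ let $\GG_d$ be the group of characters modulo $d$ that are trivial on the image of $H$. It has at most $K=\varphi(q)/|H|\leq q^{1/8-\eta}$ elements, and
\[
\frac1{|H|}\sum_{a\in cH}(R^2\phi_0)\Big[\frac{a+iV}q\Big]=\frac1{\varphi(q)}\sum_{d|q}\sum_{\chi\in\GG_d^*}\bar\chi(c)\sum_{a\in(\Z/q\Z)^\times}\chi(a)\,(R^2\phi_0)\Big[\frac{a+iV}q\Big].
\]
By Lemma \ref{lem:BS}, the triple sum on the right is a sum of $O(q^\eps)$ terms
\[
t^{1/2}\sum_{a\bmod d}v(a)\,(R^2T_t\phi_0)\Big[\frac{a+isV/r}d\Big],\qquad drst=q,
\]
where $v$ has the form \eqref{eq:v} with $\GG=\GG_d$ and $c_\chi=\mu(r)\mu(s)\chi(r)\bar\chi(cs)$. We apply Proposition \ref{prop:amp} with $sV/r$ in place of $V$, so that $W\leq2rsq^{1/4}$. By Lemma \ref{lem:hecke}, the squared modulus of each term is
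\[
\ll\rho^{-6}q^\eps t^{3/2}\big(Kd^2q^{-1/8}+K^2d^{3/2}rsq^{1/4}\big)
\leq\rho^{-6}q^\eps\big(Kq^{15/8}+K^2q^{7/4}\big)\ll\rho^{-6}q^{2-\eta+\eps}.
\]
The total error is therefore $\ll\rho+\rho^{-3}q^{-\eta/2+\eps}\ll q^{-\eta/10}\leq y^{\eta/10}$.

Now suppose that $y>q^{-3/4}$. We may assume that $y$ is small. The periodic function $f(x)=\phi[x+iy]$ satisfies $f\ll1$ and $f'\ll1/y$, so Parseval's identity gives
\[
\sum_{n\in\Z}(1+n^2y^2)|\hat f(n)|^2\ll1.
\]
The sums $G_n=\sum_{a\in cH}e(na/q)$ satisfy $G_{nb}=G_n$ for $b\in H$, whence
\[
|H||G_n|^2\leq\sum_{b\bmod q}|G_{nb}|^2=q\,\#\{a,a'\in cH:\ q\,|\,n(a-a')\}\leq q|H|(n,q).
\]
By Cauchy--Schwarz,
\[
\Big|\sum_{n\neq0}\hat f(n)G_n\Big|^2\ll q\sum_{r|q}\sum_{j\neq0}\frac r{1+(jry)^2}\ll\frac{q\tau(q)}y\ll q^{7/4+\eps}.
\]
So the average of $f(a/q)$ over $cH$ is $\hat f(0)+O(q^{-\eta+\eps})$.

To evaluate $\hat f(0)$, choose a prime $p$ with $\frac12y^{-4/3}\leq p\leq y^{-4/3}$. The average of $f(a/p)$ over $(\Z/p\Z)^\times$ is $\hat f(0)+O(1/(py))$, by comparison with a Riemann sum. It is also $I+O(y^{\eta/10})$, by the first case applied to the modulus $p$. Hence $\hat f(0)=I+O(y^{\eta/10})$.
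\end{proof}

\subsection{Closed geodesics}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta=\delta-7/8$, which is less than $1/8$ because $|H|<q$. The element $\psi(a)$ is represented by a matrix with lower left entry $q$ and diagonal entries congruent to $a$ and $\bar a$ modulo $q$. As $a$ runs over $cH$, the residue $-\bar a$ runs over the coset $-\bar cH$. We average Lemma \ref{lem:shadow} over $a$ and bound its error by Lemma \ref{lem:trace}. Then we apply Theorem \ref{thm:horo} to $\phi$ on $-\bar cH$ and to $\phi^w$ on $cH$. Both functions have integral $I$, so
\begin{equation}\label{eq:num}
\frac1{|H|}\sum_{a\in cH}\int_{\CC_a^\psi}\phi=\int_{1/q}^1\big(2I+O(y^{\eta/10})\big)\frac{dy}y+O(1)=2I\log q+O(1).
\end{equation}
Since $|\CC_a^\psi|=2\log|\tr\psi(a)|+O(1)$, Lemma \ref{lem:trace} also gives
\begin{equation}\label{eq:den}
\frac1{|H|}\sum_{a\in cH}|\CC_a^\psi|=2\log q+2E+O(1),\qquad E=\frac1{|H|}\sum_{a\in cH}\log^+\frac{|\tr\psi(a)|}q.
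\end{equation}
As $0\leq E\leq\log M$, dividing \eqref{eq:num} by \eqref{eq:den} proves the theorem.
\end{proof}

\begin{remark}\label{rem:sharp}
By \eqref{eq:num} and \eqref{eq:den}, the error in Theorem \ref{thm:main} equals
\[
\frac{-EI+O(1)}{\log q+E+O(1)},
\]
with constants independent of $\psi$ and $M$. Right multiplication by powers of $\sm1101$ changes a trace by arbitrary multiples of $q$, so for $M\geq3$ we can place all traces in $((M-1)q,Mq]$. Then $E\geq\log(M-1)$. If $I\neq0$ and $M$ is a sufficiently large constant, the error has exact order $1/\log q$.
\end{remark}

\end{document}
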